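\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{{\rm Per}_\gamma}

\begin{document}

\title{On the Optimality of Max-Stable Strategies\\
in the Repeated Odd Cycle Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The odd cycle game is the standard counterexample to strong parallel repetition.
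For a cycle of length $m$ and $n\le m^2$ repetitions, the smallest probability
of losing has been known up to constant factors only. We show that it is
asymptotically equal to $\sqrt{\pi n}/m$ whenever $n\to\infty$ and $n=o(m^2)$.
This value is attained by players who simulate a max-stable process in its
normalized spectral representation and answer according to the spectral function
that yields the maximum. We also obtain the asymptotic size of the smallest edge
spine of the discrete torus.
\end{abstract}

\section{Introduction}

Two-prover games are a basic tool in complexity theory and in the study of
non-locality, and their behavior under parallel repetition has received much
attention, see, e.g., \citet{raz98}, \citet{CHTW04} and \citet{DS14}. The main
test case is the odd cycle game. Let $m\ge3$ be odd. A referee draws $x$
uniformly from $\ZZ_m$ and an independent step $d$ from a law $\mu$ on $\ZZ$. One
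player is told $x$ and the other is told $x+d \bmod m$. Without communicating,
each of them returns a bit, and they win if the sum of the bits has the parity of
$d$. In the original game, $\mu$ is uniform on $\{0,1\}$. We allow any fixed law
$\mu$ with finite support which is symmetric about its mean $\bar d$ and whose
support has differences generating $\ZZ$. Its variance is denoted by $v>0$.

In the $n$-fold repetition, the players receive $n$ independent pairs of
questions at once and have to win all $n$ games. Let $\Gamma=\ZZ_{2m}^n$ and call
a map $A:\Gamma\to\ZZ_2^n$ a \emph{strategy} if
\begin{equation}\label{eq:equi}
 A(x+m\kappa)=A(x)+\kappa \pmod 2,\qquad x\in\Gamma,\ \kappa\in\ZZ^n .
\end{equation}
As $m$ is odd, $A(x)=a(x\bmod m)+x \bmod 2$ defines a bijection between
strategies $A$ and answering rules $a:\ZZ_m^n\to\ZZ_2^n$. Hence, the value of the
repeated game is
\begin{equation}\label{eq:value}
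 \omega(m,n)=\max_{A,B}\ \PP\big(A(X)=B(X+D)\big),
\end{equation}
where $X$ is uniform on $\Gamma$ and $D\sim\mu^{\otimes n}$ is independent of $X$.
We use \eqref{eq:equi} and \eqref{eq:value} as a definition for even $m$, too.

A simple example shows what is at stake. In the original game, the players may
cut each cycle at one edge, i.e.\ use $A(x)=B(x)=\lfloor x/m\rfloor \bmod 2$. This
is optimal for $n=1$ and loses with probability about $n/(2m)$ if $n=o(m)$.
\citet{FKO07} raised the problem of how $\omega(m,n)$ really behaves, related it
to periodic foams, and showed that $1-\omega(m,n)$ is at least of order
$\sqrt n/m$, up to a logarithmic factor. \citet{raz11} found a strategy that loses
with probability $O(\sqrt n/m)$ only, and thereby refuted the strong parallel
repetition conjecture. His idea was extended to all unique games by
\citet{BHHRRS08}, and the logarithmic gap is closed by the theorem of \citet{DS14}
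on few repetitions. The rounding scheme of \citet{KORW08} gives the explicit bound
$1-\omega(m,n)\le2\pi\sqrt{vn}/m$, see also \citet{AK09}. Thus, the order of
magnitude is known. To our knowledge, the leading constant has remained open.
Here, we prove that
\begin{equation}\label{eq:main}
 1-\omega(m,n)=(2\sqrt\pi+o(1))\,\frac{\sqrt{vn}}{m}
 \qquad\text{as } n\to\infty,\ \frac n{m^2}\to0 .
\end{equation}
No further relation between $m$ and $n$ is needed.

Our strategy is related to an idea of \citet{OSZ13}. They point out that the
spectral functions of a max-stable process can be rescaled at will if their
measure is reweighted accordingly. If all of them have the same supremum, a
stopping rule reduces the process to finitely many functions. We let the players
simulate such a process and report which function is maximal at their question.
The normalization by the supremum makes the process a finite object, and the
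normalization at a single point identifies the law of the maximal function.
Related Poisson races have been used for correlated sampling by \citet{MJ18} and
\citet{LA21}. The event that two sites share their maximal function has been
studied by \citet{DRS18} and \citet{DK18}.

The larger part of the paper shows that no strategy is better. An isoperimetric
inequality for single sets misses the constant by a factor $\sqrt2$, so we need
the Gaussian multi-bubble theorem of \citet{MN22}. The same factor appears in the
recent work of \citet{NS26}, who determine the asymptotically least surface area
of a convex lattice tile. Results on surface area do not yield \eqref{eq:main},
however. Even for fixed $n$ and $m\to\infty$, the game leads to an anisotropic
energy. Moreover, such a limit gives no control when $n$ is almost as large as
$m^2$. We overcome both difficulties by restricting a strategy to a random lattice
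whose rank does not grow with $n$.

The remainder is arranged in the following way. Section \ref{sec:strategy}
introduces the max-stable strategy. In Section \ref{sec:gauss}, we bound the
energy of partitions of a fine grid in fixed dimension. Section \ref{sec:opt}
reduces the game to this situation and proves \eqref{eq:main}. Section
\ref{sec:many} complements the result for $n\gg m^2$, and Section
\ref{sec:examples} gives examples. We end with a discussion of what remains open.

\section{The max-stable strategy}\label{sec:strategy}

We use the shape function of \citet{KORW08},
\[
 f(x)=\prod_{i=1}^n f_1(x_i),\qquad f_1(u)=2\cos^2(\pi u)\,\1_{|u|<1/2},
\]
which is a continuously differentiable probability density on $\RR^n$. Let
$\{(t_j,u_j)\}$ be a Poisson point process on $(0,\infty)\times[0,1)^n$ with
intensity $t^{-2}\dd t\dd u$, and let
\begin{equation}\label{eq:Z}
 Z(x)=\max_{j}\ \max_{\kappa\in\ZZ^n}\ t_j f(x-u_j-\kappa),\qquad x\in\RR^n.
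\end{equation}
For each $j$, at most one $\kappa$ gives a positive term. So $Z$ is a max-stable
process on the compact torus $\RR^n/\ZZ^n$ with spectral functions
$\sum_\kappa f(\cdot-u-\kappa)$. All of these have supremum $2^n$, that is,
\eqref{eq:Z} is the normalized spectral representation of $Z$. As the $u_j$ are
dense, compactness gives $\inf Z>0$ a.s. Points with $2^nt_j<\inf Z$ do not
contribute. Hence, $Z$ is a.s.\ the maximum of finitely many periodic $C^1$
functions.

Now fix $x$ and normalize the spectral functions at $x$ instead
\citep[cf.][Prop.~2.1]{OSZ13}. Let $w_j$ be the representative of $x-u_j$ in
$(-1/2,1/2)^n$. By the mapping theorem, the points $(t_jf(w_j),w_j)$ form a
Poisson point process with intensity $t^{-2}\dd t\,f(w)\dd w$. Thus, the maximum
in \eqref{eq:Z} is a.s.\ attained by a unique pair $(j,\kappa)=(J(x),R(x))$, which
we call the \emph{winner} at $x$. Furthermore,
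\begin{equation}\label{eq:winner}
 1/Z(x)\sim{\rm Exp}(1)\quad\text{and}\quad w_{J(x)}\sim f\quad
 \text{are independent.}
\end{equation}
By construction, $R(x+\kappa)=R(x)+\kappa$ for $\kappa\in\ZZ^n$.

\begin{proposition}\label{prop:conc}
Let $p(x,y)$ be the probability that $x$ and $y$ have the same winner. Then,
\begin{enumerate}
\item[1.] $1-p(x,y)\le2\sqrt\pi\,|x-y|$,
\item[2.] $p(x,y)\ge\frac12\int\min\{f(x-u),f(y-u)\}\dd u$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the Mecke formula,
\begin{align*}
 p(x,y)&=\int_{\RR^n}\int_0^\infty
 \PP\big(tf(x-u)>Z(x),\ tf(y-u)>Z(y)\big)\,t^{-2}\dd t\dd u\\
 &=\int_{\RR^n}\EE\min\Big\{\frac{f(x-u)}{Z(x)},\frac{f(y-u)}{Z(y)}\Big\}\dd u .
\end{align*}
The variable $\max\{Z(x),Z(y)\}$ is Fr\'echet with scale at most $2$, so its
reciprocal has mean at least $1/2$. This yields the second assertion.

Let $b=y-x$ and $x_r=x+rb$. As $\int\EE[f(x-u)/Z(x)]\dd u=1$ and $Z$ is Lipschitz
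and bounded away from zero, we have
\begin{align*}
 1-p(x,y)&=\frac12\int\EE\Big|\frac{f(x-u)}{Z(x)}-\frac{f(y-u)}{Z(y)}\Big|\dd u\\
 &\le\frac12\int_0^1\!\!\int\EE\Big|\frac{\partial}{\partial r}
 \frac{f(x_r-u)}{Z(x_r)}\Big|\dd u\dd r .
\end{align*}
For fixed $r$, the process $Z$ a.s.\ coincides near $x_r$ with the winning
function. Hence, $\nabla\log Z(x_r)=\nabla\log f(w_{J(x_r)})$. The derivative in
the last integral vanishes if $f(x_r-u)=0$, and otherwise it equals
\[
 \frac{f(x_r-u)}{Z(x_r)}\,
 \big\langle b,\nabla\log f(x_r-u)-\nabla\log f(w_{J(x_r)})\big\rangle .
\]
By \eqref{eq:winner}, we obtain
\begin{equation}\label{eq:score}
 1-p(x,y)\le\tfrac12\,\EE|\langle b,S-S'\rangle|,
\end{equation}
where $S$ and $S'$ are independent copies of $\nabla\log f(w)$, $w\sim f$.

The coordinates $S_i=-2\pi\tan(\pi w_i)$ are independent, and $\tan(\pi w_i)$ has
the density
\[
 \frac2\pi(1+u^2)^{-2}=\frac2\pi\int_0^\infty z\,e^{-z}e^{-zu^2}\dd z .
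\]
This is a scale mixture of centered normal densities with total variance $1$.
Given the mixing variables, $\langle b,S-S'\rangle$ is centered normal, and its
conditional variance has mean $8\pi^2|b|^2$. By Jensen's inequality,
$\EE|\langle b,S-S'\rangle|\le\sqrt{2/\pi}\,\sqrt{8\pi^2}\,|b|=4\sqrt\pi\,|b|$.
\end{proof}

The \emph{max-stable strategy} is the random pair
\begin{equation}\label{eq:strategy}
 A(x)=R(x/m)\bmod2,\qquad B(y)=R\big((y-\bar d\1)/m\big)\bmod2,
\end{equation}
where $\1=(1,\dots,1)$. Both maps satisfy \eqref{eq:equi}, and $\omega(m,n)$ is at
least their average probability of winning. As $\EE|D-\bar d\1|\le\sqrt{vn}$, we
get the following bound.

\begin{corollary}\label{cor:upper}
For all $m$ and $n$, we have $1-\omega(m,n)\le2\sqrt{\pi vn}/m$.
\end{corollary}

\section{A partition problem in fixed dimension}\label{sec:gauss}

Let $\gamma$ be the standard Gaussian measure in the dimension at hand, $\varphi$
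its density, and $\Per(U)=\int\varphi\dd|D\1_U|$ the Gaussian perimeter. We rely on
the following result of \citet[Thm.~1.1]{MN22}.

\begin{theorem}[Milman and Neeman]\label{thm:MN}
Let $2\le Q\le k+1$. Among all Borel partitions $U_1,\dots,U_Q$ of $\RR^k$ with
prescribed positive Gaussian measures, $\sum_i\Per(U_i)$ is minimized by the
Voronoi cells of $Q$ equidistant points.
\end{theorem}

Let $\Phi$ be the standard normal distribution function, and put
\[
 \beta(p)=\int_0^1\Phi^{-1}(u^p)\dd u,\qquad p\in(0,1].
\]
This function is continuous and decreasing, and $\beta(1)=0$. Since $\beta(1/j)$
is the expected maximum of $j$ independent standard normal variables, we have
$\beta(p)\sim\sqrt{2\log(1/p)}$ as $p\to0$. Thus, $\psi(p)=p\beta(p)$ extends
continuously to $[0,1]$ with $\psi(0)=0$.

\begin{lemma}\label{lem:bubble}
Every finite Borel partition $(U_i)$ of $\RR^k$ satisfies
\[ \sum_i\Per(U_i)\ge\sqrt2\,\sum_i\psi(\gamma(U_i)). \]
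\end{lemma}

\begin{proof}
We may discard null cells and assume that there are $Q\ge2$ cells with measures
$p_i>0$ and finite perimeters. Multiplying all cells by a Euclidean space changes
neither side, so let $k\ge Q$. By Theorem \ref{thm:MN} and a rotation, it suffices
to consider cells
\[ U_i=\{z: z_i+b_i>z_j+b_j\text{ for all }j\le Q,\ j\ne i\},\qquad b\in\RR^Q. \]
The outer normals of $U_i$ are $(e_j-e_i)/\sqrt2$, and
$z_i\varphi=-\partial_i\varphi$. The divergence theorem gives
$\Per(U_i)=\sqrt2\int_{U_i}z_i\dd\gamma$. Hence,
$\sum_i\Per(U_i)=\sqrt2\,\EE G_I$, where $G\sim\gamma$ and $I$ maximizes
$G_i+b_i$.

For any other random index $J$ with law $(p_i)$, we have $G_I+b_I\ge G_J+b_J$ and
$\EE b_I=\EE b_J$, so that $\EE G_I\ge\EE G_J$. We obtain $J$ from a race of
Fr\'echet variables. The $E_i=-\log\Phi(G_i)$ are independent and standard
exponential. Let $J$ maximize $p_i/E_i$. Then $J$ has law $(p_i)$, and $E_J/p_J$
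is standard exponential and independent of $J$. Thus, given $J$, the variable
$\Phi(G_J)$ is the $p_J$-th power of a uniform variable, and
$\EE G_J=\sum_ip_i\beta(p_i)$.
\end{proof}

The game will control the boundary of a partition only in the directions of sign
vectors. The corresponding norm can be smaller than its Gaussian counterpart. The
next lemma shows that this effect disappears when the coordinates are split into
many groups. From now on, $K=Nk$, we write $z=(z_1,\dots,z_N)\in(\RR^k)^N=\RR^K$,
and $r$ is uniform on $\{-1,1\}^K$.

\begin{lemma}\label{lem:norm}
There is an absolute constant $C_0$ such that, for all $\nu\in(\RR^k)^N$,
\[
 \EE|\langle r,\nu\rangle|\ge(1-C_0N^{-1/4})\sqrt{\frac2{\pi N}}\ \sum_{l=1}^N|\nu_l| .
\]
\end{lemma}

\begin{proof}
Let $\sum_l|\nu_l|=N$. If $|\nu|\ge2\sqrt N$, the claim follows from Khintchine's
inequality $\EE|\langle r,\nu\rangle|\ge|\nu|/\sqrt3$. Otherwise, let $\nu'$ arise
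from $\nu$ by setting all groups with $|\nu_l|>N^{1/4}$ to zero. The norms of these
groups add up to at most $|\nu|^2N^{-1/4}\le4N^{3/4}$. Hence,
$|\nu'|\ge\sqrt N-4N^{1/4}$, while all entries of $\nu'$ are bounded by $N^{1/4}$.
By Jensen's inequality, $\EE|\langle r,\nu\rangle|\ge\EE|\langle r,\nu'\rangle|$.

The mean central limit theorem \citep[see][]{goldstein10} bounds the
$L^1$-Wasserstein distance between a sum of independent centered variables $Y_j$
and the centered normal law of the same variance by an absolute multiple of
$\sum\EE|Y_j|^3/\sum\EE Y_j^2$. Here, this ratio is at most $N^{1/4}$. So
$\EE|\langle r,\nu'\rangle|\ge\sqrt{2/\pi}\,|\nu'|-O(N^{1/4})$.
\end{proof}

Let $F:\RR^K\to\{1,\dots,Q\}$ be measurable, and let $p_i^l(z)$ be the Gaussian
measure of the section
\[ \{w\in\RR^k: F(z_1,\dots,z_{l-1},w,z_{l+1},\dots,z_N)=i\}. \]
For $h>0$, we define
\begin{align*}
 \Psi(F)&=\frac1N\sum_{l=1}^N\int\sum_{i=1}^Q\psi(p_i^l(z))\dd\gamma(z),\\
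 \cE_h(F)&=h^{-1}\,\EE\,\gamma\{z:F(z)\ne F(z+hr)\},\\
 \cE_h'(F)&=h^{-1}\sum_{j=1}^K\gamma\{z:F(z)\ne F(z+he_j)\},
\end{align*}
and we put $c_N=(1-C_0N^{-1/4})\sqrt{N/\pi}$.

\begin{proposition}\label{prop:grid}
Fix $N$, $k$, $Q$ and $\eps>0$, where $c_N>0$. There is $h_0>0$ such that
\[ \cE_h(F)+\eps\,\cE_h'(F)\ge c_N\Psi(F)-\eps \]
for all $h<h_0$ and all $F$ that are constant on the cubes $h(z+[0,1)^K)$,
$z\in\ZZ^K$.
\end{proposition}

\begin{proof}
Assume that the inequality fails for a sequence $F_h$ with $h\to0$. As $\Psi$ is
bounded, so is $\cE_h'(F_h)$. Each face between two cubes with different values
has area $h^{K-1}$, and $\varphi$ is locally bounded from below. So the sets
$\{F_h=i\}$ have uniformly bounded perimeter in each bounded box. By compactness
in $BV_{\rm loc}$ \citep[Thm.~3.23]{AFP00}, along a subsequence, their indicator
functions converge in $L^1(\gamma)$ to $u_i=\1_{F=i}$ for some $F$, and
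$u_i\in BV_{\rm loc}$. The $p_i^l$ converge in $L^1(\gamma)$ as well, so
$\Psi(F_h)\to\Psi(F)$.

Write $Du_i=\nu^i|Du_i|$. For fixed $r$, the difference quotients of $\1_{F_h=i}$
with increment $hr$ converge to $\langle r,Du_i\rangle$ as distributions. The
weighted total variation is lower semicontinuous, and a pair of points with
different values contributes to exactly two indices $i$. With Lemma
\ref{lem:norm}, we get
\begin{align*}
 \liminf\cE_h(F_h)&\ge\frac12\sum_i\int\varphi\ \EE|\langle r,\nu^i\rangle|\dd|Du_i|\\
 &\ge\frac{c_N}{\sqrt2\,N}\sum_l\sum_i\int\varphi\,|\nu^i_l|\dd|Du_i| .
\end{align*}
The measure $|\nu^i_l|\,|Du_i|$ is the total variation of the gradient of $u_i$
with respect to $z_l$. Therefore, the last integral is at least the
$\gamma$-average of the Gaussian perimeters of the sections of $\{F=i\}$ in the
$l$-th group. For smooth functions, this slicing inequality is Fubini's theorem.
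It extends to $u_i$ by mollification, lower semicontinuity on almost every section
and Fatou's lemma. Applying Lemma \ref{lem:bubble} to each section, we obtain
$\liminf\cE_h(F_h)\ge c_N\Psi(F)$, a contradiction.
\end{proof}

\section{The optimality of the max-stable strategy}\label{sec:opt}

To make use of Proposition \ref{prop:grid}, we have to know that each single
answer is unlikely on a typical section. We first prove this for a random walk
that moves many coordinates of $\Gamma$ independently. Then we replace the random
walk by a section of fixed dimension.

\subsection{Smoothing a strategy}

Throughout, $s\in(0,1]$ and $q=1+s$. Norms on $\ZZ_{2m}$ refer to the counting
measure. For $q=2$, the following tensorization argument is due to \citet{DS14}.

\begin{lemma}\label{lem:tensor}
Let $T_1,\dots,T_n$ be Markov operators on $\ZZ_{2m}$. Assume that
$\|T_ig\|_q^q\le\rho_i\|g\|_q^q$ for every $g\ge0$ that is supported on at most $m$
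points. Then, with $T=T_1\otimes\dots\otimes T_n$, every strategy $A$ satisfies
\[ \EE\sum_{\alpha\in\ZZ_2^n}\big(T\1_{A=\alpha}(X)\big)^q\le\prod_{i=1}^n\rho_i . \]
\end{lemma}

\begin{proof}
For any $g\ge0$ on $\ZZ_{2m}$, define the folded function $g^\circ(x)=g(x)+g(x+m)$
on $\ZZ_m$. Independently for each $x$, put the mass $g^\circ(x)$ at $x$ or at
$x+m$, with probabilities proportional to $g(x)$ and $g(x+m)$. This exhibits $g$ as
a mean of functions with at most $m$ support points and norm $\|g^\circ\|_q$. By
Minkowski's inequality, $\|T_ig\|_q^q\le\rho_i\|g^\circ\|_q^q$.

We apply this bound to $\1_{A=\alpha}$ in one coordinate after the other. Folding
in one coordinate commutes with the operators acting on the others. By
\eqref{eq:equi}, the completely folded function is identically $1$ on $\ZZ_m^n$.
Hence, $\sum_x(T\1_{A=\alpha}(x))^q\le m^n\prod_i\rho_i$. Summing over $\alpha$ and
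dividing by $(2m)^n$ gives the claim.
\end{proof}

Let $P_t$ be the semigroup of the simple random walk on $\ZZ_{2m}$ with jump rate
one. Its Dirichlet form is $\cD(w)=\frac12\sum_x(w(x+1)-w(x))^2$, and its Fourier
multiplier is $\exp(-t(1-\cos\xi))$.

\begin{lemma}\label{lem:onedim}
For all $s\in(0,1]$ and $\eps\in(0,1)$, there are $c>0$ and $m_0$ such that
\[ \|P_\tau g\|_q^q\le e^{-(1-\eps)\lambda\tau}\|g\|_q^q,\qquad
 \lambda=\frac{2\pi^2s}{q\,m^2}, \]
whenever $m\ge m_0$, $0\le\tau\le cm^2$, and $g\ge0$ is supported on at most $m$
points.
\end{lemma}

\begin{proof}
Let $\|g\|_q=1$, $u=P_tg$, $w=u^{q/2}$ and $\Theta(t)=\|u\|_q^q=\|w\|_2^2$. The
Cauchy--Schwarz inequality gives the Stroock--Varopoulos bound
$(a-b)(a^s-b^s)\ge4sq^{-2}(a^{q/2}-b^{q/2})^2$ for $a,b\ge0$. Hence,
\begin{equation}\label{eq:SV}
 -\Theta'(t)=\frac q2\sum_x\big(u(x+1)-u(x)\big)\big(u(x+1)^s-u(x)^s\big)
 \ge\frac{4s}q\,\cD(w).
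\end{equation}
We may assume that $\Theta(\tau)>e^{-\lambda\tau}$. Then
$1-\Theta(t)\le\lambda\tau\le\pi^2c$ for all $t\le\tau$.

Fix $\vartheta\in(0,1/4)$ and $t\in(0,\tau]$. Let $V$ be the support of $g$ and
$U=\{P_t\1_V\ge1-\vartheta\}$, so that $|U|\le m/(1-\vartheta)$. By H\"older's
inequality, $u^q\le(P_t\1_V)^sP_t(g^q)$. As $(1-\vartheta)^s\le1-s\vartheta$, it
follows that
\[
 1-\Theta(t)=\sum_x\big(P_t(g^q)-u^q\big)(x)\ge s\vartheta\sum_{x\notin U}w(x)^2 .
\]
If $c$ is small in terms of $s$ and $\vartheta$, this implies
$\sum_{x\notin U}w(x)^2\le\vartheta^3\|w\|_2^2$. Let $b=\vartheta\|w\|_2/\sqrt m$.
At most $\vartheta m$ points outside $U$ satisfy $w>b$. So $\tilde w=(w-b)_+$ is
supported on at most $(1+3\vartheta)m<2m$ points, and
$\|\tilde w\|_2\ge(1-\sqrt2\,\vartheta)\|w\|_2$.

The support of $\tilde w$ is a union of paths, and the first Dirichlet eigenvalue
of a path with $\ell$ vertices is $1-\cos(\pi/(\ell+1))$. Thus,
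\[
 \cD(w)\ge\cD(\tilde w)\ge
 \Big(1-\cos\frac\pi{(1+3\vartheta)m+1}\Big)(1-\sqrt2\,\vartheta)^2\,\Theta(t).
\]
For small $\vartheta$ and large $m$, the right-hand side is at least
$(1-\eps)\pi^2\Theta(t)/(2m^2)$. By \eqref{eq:SV}, we get
$\Theta'\le-(1-\eps)\lambda\Theta$ on $(0,\tau]$.
\end{proof}

\subsection{Reduction to a fixed dimension}

Let $(A,B)$ be an optimal pair of strategies and $\delta=1-\omega(m,n)$. The vector
$\eta=2(D-\bar d\1)$ has independent, bounded and symmetric integer coordinates
with variance $4v$. We identify the characters of $\Gamma$ with the points $\xi$ of
$\frac\pi m\ZZ^n\cap(-\pi,\pi]^n$ and put
\[ W(\xi)=\sum_\alpha\big|\EE\,\1_{A=\alpha}(X)e^{-{\rm i}\langle\xi,X\rangle}\big|^2 . \]
By Parseval's identity, $\sum_\xi W(\xi)=1$. In the following, $C$ denotes
constants that depend on $\mu$ only.

\begin{lemma}\label{lem:moves}
\begin{enumerate}
\item[1.] For each $\sigma\in\{-1,0,1\}^n$, we have
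$\PP(A(X)\ne A(X+\sigma\eta))\le2\delta$, where the product $\sigma\eta$ is taken
coordinatewise.
\item[2.] $\sum_\xi W(\xi)\min\{|\xi|^2,1\}\le C\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(D',D'')$ be any coupling of two copies of $D$, independent of $X$. Then
$X+D'-D''$ is uniform and independent of $(D',D'')$. Outside an event of
probability at most $2\delta$, both $A(X)$ and $A(X+D'-D'')$ are therefore equal to
$B(X+D')$.

For the first part, write $\sigma=(\sigma'-\sigma'')/2$ with sign vectors $\sigma'$
and $\sigma''$. Take $D'=\bar d\1+\sigma'\eta/2$ and $D''=\bar d\1+\sigma''\eta/2$.

For the second part, take $D'$ and $D''$ independent. This gives
\[ \sum_\xi W(\xi)\Big(1-\prod_i|\hat\mu(\xi_i)|^2\Big)\le2\delta, \]
where $\hat\mu$ is the characteristic function of $\mu$. Our assumptions on $\mu$
imply $|\hat\mu(u)|^2\le e^{-u^2/C}$ on $[-\pi,\pi]$, and the claim follows.
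\end{proof}

Fix $N$ and $k$. Choose disjoint sets $I_1,\dots,I_N\subset\{1,\dots,n\}$ of size
$n'=\lfloor n/N\rfloor$. Let $j(1),\dots,j(n)$ be independent and uniform on
$\{1,\dots,k\}$, independently of $X$ and $\eta$. We define random linear maps
$L_l:\ZZ^k\to\ZZ^n$ and $L:\ZZ^K\to\ZZ^n$ by
\[
 (L_lw)_i=\1_{i\in I_l}\,\eta_i\,w_{j(i)},\qquad Lz=\sum_{l=1}^NL_lz_l .
\]
Conditioning on the $j(i)$, we see from Lemma \ref{lem:moves} that
\begin{equation}\label{eq:moves}
 \PP\big(A(X)\ne A(X+Lz)\big)\le2\delta,\qquad z\in\{-1,0,1\}^K .
\end{equation}
For $M>0$ and $l\le N$, we compare two distributions of answers around
$x\in\Gamma$, namely
\[
 \pi_\alpha^l(x)=\gamma\{w\in\RR^k:A(x+L_l\lfloor Mw\rfloor)=\alpha\}
 \quad\text{and}\quad \bar\pi_\alpha^l(x)=T^l\1_{A=\alpha}(x).
\]
Here, $T^l$ acts as $P_{M^2\eta_i^2}$ on each coordinate $i\in I_l$ and as the
identity on the other coordinates. The first distribution has only $k$ degrees of
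freedom. Nevertheless, it is close to the second one, uniformly in $n$ and $M$.

\begin{proposition}\label{prop:reduction}
For all $M>0$ and $l\le N$,
\[ \EE\sum_\alpha\big(\pi_\alpha^l(X)-\bar\pi_\alpha^l(X)\big)^2\le\frac6k+Ck\delta . \]
\end{proposition}

\begin{proof}
By Parseval's identity, the left-hand side equals
$\sum_\xi W(\xi)\,\EE|\chi(\xi)-\bar\chi(\xi)|^2$, where, with $y=L_l^\top\xi$,
\[
 \chi(\xi)=\int e^{{\rm i}\langle y,\lfloor Mw\rfloor\rangle}\dd\gamma(w),\qquad
 \bar\chi(\xi)=\exp\Big(-M^2\sum_{i\in I_l}\eta_i^2(1-\cos\xi_i)\Big).
\]
Let $V=\sum_{i\in I_l}\eta_i^2\xi_i^2$. If $V=0$, both multipliers equal $1$.
Otherwise, we pass from $\chi$ to $\bar\chi$ in three steps, using
\begin{equation}\label{eq:exp}
 |e^{-a}-e^{-b}|\le|a-b|/b,\qquad a\ge0,\ b>0 .
\end{equation}
This inequality follows from convexity for $a\le b$, and from $e^{-b}\le1/b$ for
$a\ge b$.

First, removing the integer part gives $|\chi(\xi)-e^{-M^2|y|^2/2}|\le\sqrt k\,|y|$,
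and we have $\EE|y|^2\le4v|\xi|^2$.

Second,
\[ |y|^2-V=2\sum_{i<i'}\1_{j(i)=j(i')}\,\eta_i\xi_i\,\eta_{i'}\xi_{i'}, \]
where $i,i'\in I_l$. Given the $|\eta_i|$, the signs of the $\eta_i$ are
independent and symmetric. So the conditional second moment of this sum is at most
$2V^2/k$. By \eqref{eq:exp},
\[ \EE\big|e^{-M^2|y|^2/2}-e^{-M^2V/2}\big|^2\le2/k . \]

Third, $0\le u^2/2-(1-\cos u)\le u^4/24$ and \eqref{eq:exp} yield
$|e^{-M^2V/2}-\bar\chi(\xi)|\le|\xi|^2/12$.

As both multipliers have modulus at most $1$, we obtain
\[ \EE|\chi(\xi)-\bar\chi(\xi)|^2\le6/k+Ck\min\{|\xi|^2,1\} \]
for all $\xi$. The second part of Lemma \ref{lem:moves} finishes the proof.
\end{proof}

\begin{remark}
The maps $L_l$ are transposes of the sketches of \citet{CCF02}. Random linear
substitutions were used by \citet{GKR18} to reduce the dimension in Gaussian noise
stability problems. The point of our choice is that it maps every sign vector to a
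move of the game, so that \eqref{eq:moves} loses nothing.
\end{remark}

\subsection{The value of the repeated game}

\begin{theorem}\label{thm:main}
If $n\to\infty$ and $n/m^2\to0$, then
\[ \frac m{\sqrt{vn}}\,\big(1-\omega(m,n)\big)\longrightarrow2\sqrt\pi . \]
In particular, the max-stable strategy \eqref{eq:strategy} is asymptotically
optimal.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:upper}, we have $\delta\to0$, and only the lower bound is
left. Fix $s\in(0,1]$, integers $k$, $Q$ and $N$ with $c_N>0$, and a number $a$ so
large that $\theta=\exp(-a/q^2)\le1/3$. Choose
\[ M^2=\frac{a\,m^2}{8\pi^2vn'},\qquad h=1/M . \]
The two assumptions of the theorem say precisely that $M/m\to0$ and $M\to\infty$.
Let $H:\ZZ_2^n\to\{1,\dots,Q\}$ be a uniformly random map, independent of all other
variables, and consider the random function
\[ F(z)=H\big(A(X+L\lfloor Mz\rfloor)\big),\qquad z\in\RR^K . \]
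It is constant on the cubes of the grid $h\ZZ^K$. For fixed $z$, the point
$X+L\lfloor Mz\rfloor$ is uniform and independent of $L$. Thus, \eqref{eq:moves}
gives $\EE\,\cE_h(F)\le2\delta M$ and $\EE\,\cE_h'(F)\le2\delta MK$. By Proposition
\ref{prop:grid}, for each $\eps>0$, we eventually have
\[ 2\delta M(1+\eps K)\ge c_N\EE\Psi(F)-\eps . \]
Hence,
\begin{equation}\label{eq:energy}
 \liminf2\delta M\ge c_N\liminf\EE\Psi(F).
\end{equation}

Next, we bound $\EE\Psi(F)$ from below. Fix $l$ and abbreviate
$\pi_\alpha=\pi_\alpha^l(X)$ and $\bar\pi_\alpha=\bar\pi_\alpha^l(X)$. Given $X$ and
$L$, draw an answer $\alpha^*$ with law $(\pi_\alpha)$, independently of $H$, and
let $\pi^*=\sum_\alpha\pi_\alpha\1_{H(\alpha)=H(\alpha^*)}$. The base point of a
section is again uniform and independent of $L$ and $H$. So the $l$-th summand in
$\EE\Psi(F)$ equals
\begin{equation}\label{eq:summand}
 \EE\beta(\pi^*)\ge\beta(3\theta)\,\PP(\pi^*\le3\theta).
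\end{equation}
As $\EE(\pi^*-\pi_{\alpha^*})\le1/Q$, Markov's inequality gives
\[ \PP(\pi^*>3\theta)\le\PP(\pi_{\alpha^*}>2\theta)+\frac1{Q\theta}. \]
Consider an answer with $\pi_\alpha>2\theta$. If $\bar\pi_\alpha\le\pi_\alpha/2$,
then $\pi_\alpha\le2(\pi_\alpha-\bar\pi_\alpha)^2/\theta$. Otherwise,
$\bar\pi_\alpha>\theta$ and
$\pi_\alpha\le2\bar\pi_\alpha\le2\theta^{-s}\bar\pi_\alpha^q$. Therefore,
\begin{equation}\label{eq:split}
 \PP(\pi_{\alpha^*}>2\theta)\le
 \frac2\theta\,\EE\sum_\alpha(\pi_\alpha-\bar\pi_\alpha)^2
 +2\theta^{-s}\,\EE\sum_\alpha\bar\pi_\alpha^q .
\end{equation}
By Proposition \ref{prop:reduction}, the first term is at most $12/(k\theta)+o(1)$.
For the second term, note that the times $M^2\eta_i^2$ are $o(m^2)$, uniformly in
$i$. Conditionally on $\eta$, Lemmas \ref{lem:tensor} and \ref{lem:onedim} apply.
For each $\eps\in(0,1)$, they eventually yield
\[
 \EE\sum_\alpha\bar\pi_\alpha^q\le
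 \EE\exp\Big(-(1-\eps)\,\frac{as}q\cdot\frac1{4vn'}\sum_{i\in I_l}\eta_i^2\Big).
\]
By the law of large numbers, the upper limit of the left-hand side is at most
$e^{-as/q}$. Moreover, $\theta^{-s}e^{-as/q}=e^{-as^2/q^2}$. Combining
\eqref{eq:energy}--\eqref{eq:split}, we get
\[
 \liminf2\delta M\ge c_N\,\beta(3\theta)
 \Big(1-2e^{-as^2/q^2}-\frac{12}{k\theta}-\frac1{Q\theta}\Big).
\]

The left-hand side does not depend on $k$ and $Q$, so we let both tend to infinity.
Since $m/(2M\sqrt{vn})\to\pi\sqrt{2/(aN)}$, it follows that
\[
 \liminf\frac{m\delta}{\sqrt{vn}}\ge(1-C_0N^{-1/4})\,\sqrt{2\pi}\
 \frac{\beta(3\theta)}{\sqrt a}\,\big(1-2e^{-as^2/q^2}\big).
\]
Now, the left-hand side is free of all parameters. As $a\to\infty$, we have
$\beta(3\theta)/\sqrt a\to\sqrt2/q$. Finally, we let $s\to0$ and $N\to\infty$ and
obtain the lower bound $2\sqrt\pi$.
\end{proof}

\section{The case of many repetitions}\label{sec:many}

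For $n\gg m^2$, the value tends to zero, and the max-stable strategy attains the
optimal exponential rate. This statement is much easier than Theorem
\ref{thm:main}. Its proof follows the ideas of \citet{BHHRRS08} and \citet{DS14},
and we include it for completeness.

\begin{proposition}\label{prop:many}
If $m\to\infty$ and $n/m^2\to\infty$, then
\[ -\log\omega(m,n)\sim\frac{\pi^2vn}{2m^2}. \]
\end{proposition}

\begin{proof}
Let $T_1g(x)=\EE g(x+D_1)$ and $\eps\in(0,1)$. For a sufficiently large fixed
$\tau$,
\[
 1-|\hat\mu(u)|^2\ge(1-\eps)\,\frac v\tau\,\big(1-e^{-2\tau(1-\cos u)}\big),
 \qquad|u|\le\pi .
\]
Indeed, near zero the right-hand side is at most $(1-\eps)vu^2$, and away from zero
it is at most $v/\tau$. By Parseval's identity and Lemma \ref{lem:onedim} with
$q=2$, the operator $T_1$ satisfies the assumption of Lemma \ref{lem:tensor} with
\[ \rho=1-\big((1-\eps)^2+o(1)\big)\pi^2v/m^2 . \]
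The Cauchy--Schwarz inequality and Lemma \ref{lem:tensor}, applied to $B$, give
$\omega(m,n)\le\rho^{n/2}$.

Conversely, let $b=(D_1-\bar d)/m$ and
$\varrho=\EE\int\sqrt{f_1(u)f_1(u+b)}\dd u$. Then,
\[
 2(1-\varrho)=\EE\int\Big(\sqrt{f_1(u+b)}-\sqrt{f_1(u)}\Big)^2\dd u\le\frac{\pi^2v}{m^2},
\]
because the derivative of $\sqrt{f_1}$ has squared $L^2$ norm $\pi^2$. Reweight the
measure of $(u,b)$ by $\varrho^{-1}\sqrt{f_1(u)f_1(u+b)}$. Under the resulting
probability law, $\Lambda=\log(f_1(u+b)/f_1(u))$ is symmetric, as the map
$(u,b)\mapsto(u+b,-b)$ shows. Since
$\sqrt{xy}\,\log^2(x/y)\le4(\sqrt x-\sqrt y)^2$, its variance is at most
$8(1-\varrho)/\varrho$. With independent copies $\Lambda_i$ of $\Lambda$, the second
part of Proposition \ref{prop:conc} and Jensen's inequality yield
\[
 \omega(m,n)\ge\frac{\varrho^n}2\,\EE\exp\Big(-\frac12\Big|\sum_{i=1}^n\Lambda_i\Big|\Big)
 \ge\frac{\varrho^n}2\exp\Big(-\sqrt{2n(1-\varrho)/\varrho}\Big).
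\]
The last exponent is $O(\sqrt n/m)=o(n/m^2)$, and the assertion follows.
\end{proof}

\section{Examples and comparison to earlier strategies}\label{sec:examples}

In this section, all asymptotic statements refer to $n\to\infty$ and $n/m^2\to0$.

\begin{example}
\begin{enumerate}
\item The original game\\
If $\mu$ is uniform on $\{0,1\}$, then $v=1/4$ and
$1-\omega(m,n)\sim\sqrt{\pi n}/m$.
\item The symmetric game\\
If $\mu$ gives the masses $\frac14,\frac12,\frac14$ to $-1,0,1$, then $v=1/2$ and
$1-\omega(m,n)\sim\sqrt{2\pi n}/m$.
\end{enumerate}
\end{example}

Next, consider the graph on $\ZZ_m^n$, $m\ge3$, in which distinct vertices are
adjacent if they differ by at most $1$ in each coordinate. An \emph{edge spine} is
a set of edges that meets every cycle whose lift to $\ZZ^n$ is not closed.
\citet{AK09} constructed edge spines with a fraction $O(\sqrt n/m)$ of all edges.

\begin{corollary}
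The smallest fraction of edges in an edge spine is asymptotically equal to
$\sqrt{8\pi n/3}\,/m$.
\end{corollary}

\begin{proof}
Let $\mu$ be uniform on $\{-1,0,1\}$, so that $v=2/3$. Remove all edges $\{x,x+d\}$
with $R(x/m)\ne R((x+d)/m)$. This rule does not depend on the lift of the edge.
Along the lift of a remaining cycle, $R(\cdot/m)$ is constant, so the lift is
closed. By Proposition \ref{prop:conc}, the expected fraction of removed edges is
at most $(1-3^{-n})^{-1}\,2\sqrt{\pi vn}/m$.

Conversely, after the removal of an edge spine, each connected component has a lift
$U\subset\ZZ^n$ which projects onto it bijectively. Fix one such lift for each
component, and put $A=B=\kappa\bmod2$ on $U+m\kappa$. This pair of strategies loses
only on edges of the spine, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
Formula \eqref{eq:score} indicates where the gain over earlier strategies comes
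from. \citet{raz11} and \citet{KORW08} let the players take the first acceptable
item from a common list, as in the sampling lemma of \citet{holenstein09}. For a
small displacement $b$, such players disagree with probability about
$\EE|\langle b,S\rangle|$. In the max-stable strategy, the winner changes only if it
is overtaken by a competitor, which leads to $\frac12\EE|\langle b,S-S'\rangle|$.
When $\langle b,S\rangle$ is nearly normal, this is smaller by a factor $\sqrt2$.
By Theorem \ref{thm:main}, no further constant factor can be gained.
\end{remark}

\section{Summary and Discussion}

We have determined the probability of losing the repeated odd cycle game up to a
factor $1+o(1)$ in the whole range $1\ll n\ll m^2$. The optimum is attained by a
max-stable process in normalized spectral representation. For $m\to\infty$ and
$n\gg m^2$, the same strategy has the optimal exponential rate.

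Three questions are not answered here. First, we have not determined the value in
the window where $n/m^2$ tends to a positive constant. It is natural to ask whether
the max-stable strategy is optimal there, too. Our method would require a version
of Theorem \ref{thm:MN} for noise stability instead of perimeter. Second, the
compactness argument in Proposition \ref{prop:grid} gives no rate of convergence,
and our lower bound says nothing about a fixed number of repetitions. Third, the
reduction to a fixed dimension uses the group structure of the cycle. We do not
know the best constant in the corresponding bound of \citet{DS14} for arbitrary
projection games.

\end{document}
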